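# Complexity of Deferred Acceptance with Individual and Noisy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much the participants in a matching market must be asked before the outcome of deferred acceptance can be computed. For $n$ colleges and $m$ students, we show that $O(nm\log n)$ comparisons suffice, so a constant number of colleges requires only $\Theta(m)$. For one-to-one markets with $n$ participants per side, we show that $O(n^2\log\log n)$ yes/no questions suffice, each addressed to a single participant. The Gale–Shapley algorithm needs $\Theta(n^2\log n)$ such questions in the worst case, and the known lower bound is $\Omega(n^2)$. Our bound persists when every answer is wrong with constant probability: error probability $\delta$ adds only $O(n\log(1/\delta))$ queries. The proofs combine sampling from posterior distributions with a counting argument for stable matchings and a bound on how often paths in a hypercube can branch.

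## 1 Introduction

An admissions office has to match this year's applicants to colleges. Every applicant could rank all the colleges, and every college all the applicants, but complete rankings are long and people make mistakes in reporting them. The office would rather ask a series of simple questions. How many does it need?

Li, Manurangsi, Scarlett, and Suksompong [14] studied this question for round-robin allocation, with exact and with noisy answers. They improved on sorting every agent's preferences, and they asked about other algorithms that use only rankings. We consider the most widely used such algorithm, *deferred acceptance* [10]. When there are as many items as agents, round-robin is the special case in which all colleges rank the students in the same known order.

The general case is harder because no decision is final until the algorithm ends. In a one-to-one market, deferred acceptance may make $\Theta(n^2)$ proposals, and naming each one takes $\log n$ bits. Up to a constant factor, this is the length of the entire input. Gonczarowski, Nisan, Ostrovsky, and Rosenbaum [11] proved that $\Omega(n^2)$ Boolean queries are necessary. They left open whether $o(n^2\log n)$ suffice, even for randomized algorithms that may put a single question to a whole side of the market. Must an algorithm read essentially everything?

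### 1.1 Overview of Results

The task is to output the student-optimal stable matching. Every query goes to one participant.

In Section 3, answers are exact. We first show that $O(nm\log n)$ comparisons suffice for $n$ colleges and $m$ students. For constant $n$ this is linear, whereas round-robin needs $\Omega(m\log m)$ comparisons already for two agents [14]. We then prove our main bound: in a one-to-one market, $O(n^2\log\log n)$ Boolean queries suffice.

In Section 4, each answer is flipped with constant probability. The bound becomes $O(n^2\log\log n+n\log(1/\delta))$. For $\delta=1/n$, this is asymptotically less than any algorithm using noisy comparison or value queries can achieve.

| Market | Noise | Queries | Upper bound | Lower bound |
|---|---|---|---|---|
| $n$ colleges, $m$ students | Noiseless | Comparison | $O(nm\log n)$ | $\Omega(m)$ |
| One-to-one | Noiseless | Boolean | $O(n^2\log\log n)$ | $\Omega(n^2)$ [11] |
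| One-to-one | Noisy | Boolean | $O(n^2\log\log n+n\log(1/\delta))$ | $\Omega(n^2)$ [11] |

**Table 1.** Summary of results. All three algorithms are randomized.

These are bounds on queries only. The algorithms are not computationally efficient, and the constants in the Boolean bounds are large. We do not settle the comparison complexity of one-to-one markets, which is Open Problem 1.1 of [11].

### 1.2 Related Work

Quadratic lower bounds for stable matching were proved by Ng and Hirschberg [15] for rank queries, by Segal [17] for deterministic communication, and in [11] for randomized communication. Chou and Lu [6] proved $\Omega(n^2\log n)$ bounds in restricted models. The best published upper bound for Boolean queries that we know of is $O(n^2\log n)$. Bampis et al. [1] study queries when one side's preferences are known. Bei et al. [3] and Emamjomeh-Zadeh et al. [8] learn a stable matching from blocking pairs, reasoning as we do about all profiles consistent with the answers.

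We borrow several ideas. Charging queries to a small certificate goes back to Clarkson [7]. Step P2 of our algorithm is the conditioning trick of Raghavendra and Tan [16], and our use of step P1 is an Occam argument [5]. Lemmas 1 and 6 adapt the standard theory of rotations and the decomposition lemma [12]. Lemma 7 was suggested by the density bound for subgraphs of the hypercube [13].

## 2 Preliminaries

There are $m$ students and $n\ge2$ colleges, each college with a positive capacity. In a *one-to-one* market, $m=n$ and all capacities are 1. A *profile* $I$ gives each participant a strict ranking of the other side, with rank 1 the best. Everyone is acceptable.

A matching is *stable* if no student prefers to her own assignment a college that has a free seat or holds a student it ranks below her. Deferred acceptance outputs the stable matching $M^I$ that is best for every student [10].

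A *comparison query* asks a participant which of two alternatives she prefers. A *Boolean query* asks for the value of any Boolean function of her own ranking. In the noisy setting, each answer is flipped independently with a fixed, known probability $\rho\in(0,1/2)$.

### 2.1 Cutoffs

Fix a stable matching. The *cutoff student* of college $c$ is the one that $c$ ranks highest among the students who prefer $c$ to their own assignment, if there are any. In that case $c$ is full, and all its students are ranked above her. If she is matched, draw an arc from $c$ to her college.

**Lemma 1.** *The arcs of $M^I$ contain no cycle. In a one-to-one market, no other stable matching has this property.*

*Proof.* Given a cycle, let each college on it take its cutoff student. Enrollments are unchanged and students only improve. A student who now prefers $c$ to her assignment did so before, so she is still below everyone that $c$ holds. The new matching is therefore stable, which contradicts student-optimality.

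Now let $M\ne M^I$ be stable in a one-to-one market, and let $Y$ be the set of colleges whose student differs between the two. For $c\in Y$, student $M^I(c)$ prefers $c$ to her college in $M$. So $c$ has a cutoff student in $M$, whom it ranks at least as high as $M^I(c)$. This student cannot have the same college in both matchings, since she would then block $M^I$. Hence every college in $Y$ has an arc into $Y$. □

### 2.2 Priors and Posteriors

We design algorithms for a known prior distribution over profiles.

**Lemma 2.** *Suppose that for every prior, some algorithm makes at most $q$ queries and succeeds with probability at least $\alpha$ under that prior. Then some randomized algorithm makes at most $q$ queries and succeeds with probability at least $\alpha$ on every profile. This holds with or without noise.*

*Proof.* Apply the minimax theorem to the finite game between profiles and decision trees of depth at most $q$. □

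**Lemma 3.** *Fix a family of disjoint events. The expected number of them whose posterior probability ever reaches $x$ is at most $1/x$.*

*Proof.* Each posterior probability is a nonnegative martingale. Sum Doob's maximal inequality over the family. □

We also use the inequality $\mathrm{KL}(\nu'\|\nu)\ge\mathbb E_{\nu'}f-\ln\mathbb E_\nu e^f$. Taking $f=-\mathbf 1_Q$ and $f=\mathbf 1_Q$ for an event $Q$ gives

$$\mathrm{KL}(\nu'\|\nu)\ge\tfrac12\nu(Q)-\nu'(Q),\qquad \mathrm{KL}(\nu'\|\nu)\ge\nu'(Q)-2\nu(Q).\tag{1}$$

## 3 Noiseless Setting

### 3.1 Comparison Queries

Our first result introduces the main idea: two profiles consistent with the answers can have different outcomes only if they come close to each other somewhere.

**Theorem 1.** *Under the noiseless comparison query model, there is a randomized algorithm that outputs $M^I$ with probability at least $2/3$ using $O(nm\log n)$ queries.*

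*Proof.* Fix a prior, and sort every student's ranking with $O(nm\log n)$ queries in total. For each college, maintain an ordered partition of its ranking into blocks, starting with a single block. Whenever a block of size at least 2 contains the cutoff student with posterior probability at least $1/(4n)$, split it in half by linear-time selection [4].

The blocks at depth $j$ are fixed disjoint intervals of ranks. By Lemma 3, each college splits at most $\min\{2^j,4n\}$ of them in expectation, at cost $O(m/2^j)$ each. Summing over $j$ gives $O(m\log n)$ per college.

When no block can be split, draw $I$ and $J$ independently from the posterior. With probability at least $3/4$, no college has both of its cutoff students in the same block of size at least 2. We show that $M^I=M^J$ in this case.

Say that a college *admits* the students above its cutoff student, or everyone if it has none. Each student attends her favorite college among those that admit her. Treat a missing cutoff student as an extra lowest block, and let $Y$ be the set of colleges whose cutoff block is higher in $I$ than in $J$. Then:

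- A college in $Y$ admits in $J$ everyone it admits in $I$, and also its cutoff student from $I$.
- A college outside $Y$ admits in $J$ only students it admits in $I$.

So every student who attends $Y$ in $I$ also attends $Y$ in $J$. The colleges in $Y$ are full in $I$, so the same students attend $Y$ in both profiles.

For $c\in Y$, its cutoff student from $I$ does strictly better in $J$. She therefore attends $Y$ in $J$, and hence in $I$. Thus every college in $Y$ has an arc into $Y$, and Lemma 1 gives $Y=\varnothing$. By symmetry, each college admits the same students in both profiles, so $M^I=M^J$.

It follows that some matching has posterior probability at least $3/4$, and we output it. Abort after 20 times the expected number of queries, and apply Lemma 2. □

For constant $n$ the bound is tight. If all students rank a college of capacity 1 first, the algorithm must find a maximum among $m$ students.

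### 3.2 Boolean Queries

From now on the market is one-to-one.

**Theorem 2.** *Under the noiseless Boolean query model, there is a randomized algorithm that always outputs $M^I$ and makes $O(n^2\log\log n)$ queries in expectation.*

Fix a prior. We assume that $n$ is sufficiently large, and set

$$L=\lceil\log_2n\rceil,\quad P=L^{10},\quad \varepsilon=P/n,\quad \varepsilon'=P^3/n,$$

$$k=\lfloor n/P^6\rfloor,\quad D=P^8,\quad h=P^{13},\quad H=2h+2,\quad T=P^{34}.$$

**Points and edges.** In $M^I$, let $u_s$ be the rank that student $s$ gives her college, and let $v_c$ be the rank that college $c$ gives its student. Let $p_c$ be the rank of its cutoff student, or $n+1$ if it has none. Then $v_c<p_c$. Write $\theta=(u,p)$, which has entropy $O(nL)$. Superscripts indicate the profile.

A *point* is a pair $(s,a)$ with $0\le a\le n$, or a pair $(c,b)$ with $0\le b\le n+1$. The point $(s,a)$ is *on* in a profile if $u_s>a$, and $(c,b)$ is on if $p_c\le b$. Other points are *off*. Order each participant's points so that the off points always lie below the on points. A profile *separates* two points if exactly one of them is on.

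A *potential edge* is a pair $e=(x,y)$ with $x=(s,a)$, $y=(c,b)$, and $a,b\in[n]$. It is an *edge* of a profile if $s$ gives $c$ rank $a$ and $c$ gives $s$ rank $b$. Let $K(e)$ be the set of profiles in which $x$ is on and $y$ is off. By the definition of $p_c$, no profile lies in $K(e)$ for one of its own edges $e$.

The *key edges* of a profile are its $n$ *matching edges* and its at most $n$ *cutoff edges*, which join colleges to their cutoff students. *Revealing* an edge of the true profile costs $O(L)$ queries. We write $\mu$ for the current posterior.

**Boxes.** At one moment, with posterior $\mu_0$, we enclose $K(e)$ in a small set that both endpoints of $e$ can identify. Fix a pair $(s,c)$ and write $K(a,b)=\{u_s>a,\ p_c>b\}$. Let $\beta(a)$ be the least $b$ with $\mu_0(K(a,b))\le L^3/n$. An edge with ranks $a,b$ is *safe* if $b\ge\beta(a)$.

For a safe edge, write $2\beta(a)$ and $2b+1$ in binary with a common length. Let $t'$ consist of their longest common prefix, a one, and then zeros. Put $t=\lfloor t'/2\rfloor$, so that $\beta(a)\le t\le b$. Let $\alpha\le a$ be least with $\beta(\alpha)\le t$. The *box* of $e$ is $Q_e=K(\alpha,t)$. It satisfies

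$$K(e)\subseteq Q_e,\qquad \mu_0(Q_e)\le L^3/n.$$

Either endpoint can compute $Q_e$ from her own ranking and the position of the first differing bit.

The *weight* of an unrevealed edge is $\kappa_e=\mu(Q_e)$. The edge is *flagged* if $\kappa_e\ge\varepsilon$, and *large* if $\kappa_e\ge\varepsilon'$. Let $z_w$ be the largest weight of a flagged edge at participant $w$, or 0 if there is none, and let $Z=\sum_wz_w$.

Put $\pi_e=\min\{1,P^2\kappa_e\}$ for large edges and $\pi_e=\kappa_e$ for other flagged edges. Let $\mathcal G$ be the set of profiles whose flagged key edges satisfy $\sum\pi_e<0.01$.

**Batches.** Draw profiles $J_1,\dots,J_k$ independently from $\mu$. Put each participant in a set $R$ independently with probability $P^{-200}$. We use the following terms.

- The *signature* of a point is the set of indices $i$ such that it is on in $J_i$. Points with the same signature form a *cell*.
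- The points of one participant in one cell form a *gap*, whose *height* is the size of the signature. A participant's gaps are intervals with distinct heights.
- A potential edge is *local* if both its points lie in one cell and the college's gap has at most $h$ points.
- A cell and its gaps are *anchored* if the cell contains a point of a member of $R$. The first such point, in a fixed order, is their *anchor*.
- A profile $J$ *upsets* an anchored gap if it separates some point of the gap from the anchor. A participant is *wild* for $J$ if $J$ upsets more than $D$ of her gaps, and *tame* otherwise.

The points of a wild participant are *declared* on or off according to their status in $J$. A point of a tame participant is declared on if more than $D$ of her anchored gaps below its gap have anchors that are on in $J$. It is declared off if more than $D$ of her anchored gaps above its gap have anchors that are off. Declarations are correct, since one of those gaps is not upset.

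Say that $J$ *condemns* $(x,y)$ if $x$ is declared on and $y$ is declared off. This implies $J\in K(x,y)$.

Draw $nP^2$ further profiles from $\mu$. Let $\mathcal T_1$ be the set of local potential edges in unanchored cells. Let $\mathcal T_2$ be the set of local potential edges condemned by some further profile. A *batch* reveals every true edge in $\mathcal T_1\cup\mathcal T_2$.

By Chernoff and union bounds, with probability $1-O(n^{-10})$, any two points whose signatures differ in $j$ indices satisfy

$$\mu(\text{the two points are separated})\le(2j+80L)/k.\tag{2}$$

The complementary event contributes negligibly to all expectations below, and we ignore it. By (2), a profile drawn from $\mu$ upsets any given gap with probability $O(L/k)$. There are $O(nk)$ gaps, so

$$\mathbb E[\text{number of wild participants}]=O(nL/D).\tag{3}$$

**The algorithm.** A *call* asks a participant whether she has anything to report. For use in Section 4, each call goes unanswered independently with probability $\gamma\le1/2$. In this section $\gamma=0$. The posterior is conditioned only on the random choices and outcomes of the steps below, not on auxiliary bits used to implement them.

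> **Algorithm 1**
>
> **P1.** Reveal each edge independently with probability $1/L$.
>
> **P2.** While the edge of some pair $(s,c)$ has mutual information at least $L^2/n$ with $\theta$ under $\mu$, reveal it.
>
> **P3.** Set $\mu_0=\mu$, fix the boxes, and reveal all unsafe edges.
>
> Until some matching has posterior probability at least $1/2$, perform the first applicable step below. Then output that matching.
>
> **Lookup.** If $\mu(u_s=a)\ge\varepsilon$, or $\mu(p_c=b)\ge\varepsilon$ with $b\le n$, and the edge at that rank is unrevealed, reveal it.
>
> **Poll.** If $\mathbb E_\mu Z\ge L^3$, call a uniformly random participant and reveal her flagged edge of largest weight, if any.
>
> **Sweep.** If $\mu(\mathcal G)<0.99$, select each flagged edge independently with probability $\pi_e$. Call the students in turn and reveal their selected edges, up to a total of $n/L$.
>
> **Batch.** Otherwise, perform a batch.

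The heart of the proof is the following statement, which we prove in Section 3.3.

**Proposition 1.** *Given the past, each batch reveals at least $n/P^5$ new key edges in expectation.*

**Lemma 4.** *In expectation, Algorithm 1 makes $O(n^2)$ calls, performs $O(P^5)$ batches, and reveals $O(n^2/L)$ edges outside batches.*

*Proof.* Step P1 reveals $n^2/L$ edges in expectation. Each step of P2 lowers the entropy of $\theta$ by at least $L^2/n$ in expectation, so there are $O(n^2/L)$ such steps.

After P2, fix a pair and apply (1) to the distributions of $\theta$ with and without knowledge of its edge $e$. The true profile is never in $K(e)$, so $\mathbb E\,\mu_0(K(e))\le2L^2/n$. Hence $e$ is unsafe with probability at most $2/L$. The second inequality in (1) shows that $e$ is safe and $Q_e$ contains the true profile with probability $O(L^3/n)$. So the number $B$ of boxes containing the true profile has expectation $O(nL^3)$.

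*Lookups.* By Lemma 3, there are at most $2n/\varepsilon$ in expectation.

*Polls.* Suppose that a poll reveals $e$ and changes the posterior from $\mu$ to $\mu'$. Applying (1) to the distributions of $\theta$ gives
$$\kappa_e/2\le\mathrm{KL}(\mu'\|\mu)+\mu'(Q_e).$$
Summed over all polls, the first terms have expectation at most the entropy of $\theta$, and the second at most $\mathbb EB$. So the weights revealed by polls have expected sum $O(nL^3)$. Each poll contributes at least $L^3/(4n)$ in expectation, and each revealed edge contributes at least $\varepsilon$. Thus there are $O(n^2)$ polls, revealing $O(nL^3/\varepsilon)$ edges.

*Sweeps.* For $x\ge\varepsilon$, at most $Z/x$ colleges have $z_c\ge x$. So the edges of weight at least $x$ have total weight at most $Z^2/x$, and
$$\sum_e\pi_e\le Z^2/\varepsilon+P^2Z^2/\varepsilon'=2Z^2n/P.$$
With probability at least $0.01-1/L$, the true profile is outside $\mathcal G$ and has $Z\le L^4$. For such a profile, more than $n/L$ edges are selected with probability at most $2/L$. With constant probability, some key edge is selected and its student answers. So each sweep reveals a new key edge with constant probability, and there are $O(n)$ sweeps in expectation.

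*Batches.* There are at most $2n$ key edges, so Proposition 1 gives $O(P^5)$ batches. □

To implement P3, we use the following result [9], as formulated by Barak et al. [2]. Two parties with public coins can find the first position at which their distinct $\lambda$-bit strings differ, with error probability $\eta$, by exchanging $O(\log(\lambda/\eta))$ bits.

**Lemma 5.** *Algorithm 1 can be implemented with $O(n^2\log L)$ queries in expectation and error probability $o(1)$.*

*Proof.* By Lemma 4, it remains to implement P3 and the batches.

*Step P3.* For all pairs in parallel, run the first-difference protocol on $2\beta(a)$ and $2b+1$ with $\eta=L^{-3}$, relaying messages through the algorithm. Both endpoints then report their bit at the claimed position. This costs $O(n^2\log L)$.

To remove errors, divide the pairs into $L\times L$ blocks. In each block, concatenate the claimed common prefixes, once as held by the students and once as held by the colleges. Compare the images of the two strings under a random linear map to $\mathbb F_2^{10L}$. Each participant sends the image of her own part, so a block costs $O(L^2)$ queries.

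If the images differ, or the two reported bits of some pair agree, ask for all ranks in the block. This costs $O(L^3)$ and happens with probability at most $1/L$. The total expected cost is $O(n^2)$, and an error survives with probability at most $n^22^{-10L}$.

*Fingerprints.* Choose a random function $\varphi:[n]\to\{0,1\}^f$ with $f=\lceil220\log_2P\rceil$, independently of Algorithm 1. Once, at the start, each participant reports $\varphi$ of the rank she gives to each member of the other side. This costs $O(n^2\log L)$.

*The set $\mathcal T_1$.* If the cell of a student's point meets $j$ colleges, it is unanchored with probability at most $(1-P^{-200})^j$. Hence $\mathbb E|\mathcal T_1|\le n^2hP^{200}$. The algorithm lists the members of $\mathcal T_1$ that match both fingerprints, and each participant names those in which her own rank is wrong. The remaining ones are exactly the true edges. The expected cost is $O(L)(n+n^2hP^{200}2^{-f})$ per batch, which is $o(n^2)$ over all batches.

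*The set $\mathcal T_2$.* Each student names the members of $\mathcal T_2$ that have her true rank and match the college's fingerprint, skipping revealed pairs. Each is checked with the college. At most $n^2h2^{-f}$ of them are false in expectation. It remains to bound the true ones.

The set $\mathcal T_2$ is determined by $R$, the vectors $\theta^{J_1},\dots,\theta^{J_k}$, and, for each further profile, the coordinates of $\theta$ belonging to $R$ and to its wild participants. By (3), this description has expected length
$$O(nkL+nP^2\cdot nL^2/D)=O(n^2L^2/P^6).$$
Moreover, $\mathcal T_2$ contains no edge revealed in P1, since such an edge belongs to every further profile.

Fix the true profile. A given set containing more than $L(2j+20L)$ of its edges avoids the sample of P1 with probability at most $e^{-2j-20L}$. Take a union bound over all descriptions of all lengths $j$. Except with probability $O(n^{-20})$, every described set that avoids the sample contains $O(L(j+L))$ true edges. So the true edges in $\mathcal T_2$ cost $O(n^2L^4/P^6)$ per batch in expectation, which is $o(n^2)$ overall. □

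*Proof of Theorem 2.* Abort the implementation after 20 times its expected cost. It then succeeds with probability at least $1/3$ under the prior. Lemma 2 gives an algorithm with the same guarantee on every profile.

A proposed matching can be checked with $O(n^2)$ queries. Each student sends the set of colleges that she prefers to her own. Each college then says whether it prefers its own student to all those who named it, and identifies the best of them. By Lemma 1, this determines whether the matching is $M^I$. Repeat until the check passes. □

### 3.3 Progress of a Batch

We now prove Proposition 1. Fix the posterior $\mu$ at the start of a batch. Let $I$ be the true profile, and let $J$ be another independent draw from $\mu$. Call the key edges newly revealed by the batch *caught*. Suppose for contradiction that fewer than $n/P^5$ are caught in expectation.

Since no earlier step applies, we have the following facts.

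- **(F1)** An unrevealed matching edge at $(s,a)$ has $\mu(u_s=a)<\varepsilon$. An unrevealed cutoff edge at $(c,b)$ has $\mu(p_c=b)<\varepsilon$.
- **(F2)** The sum of $\mu(K(e))$ over the unrevealed key edges has expectation $O(P)$. Indeed, such an edge at $c$ has $\mu(K(e))\le\varepsilon+z_c$.
- **(F3)** We have $\mu(\mathcal G)\ge0.99$. For $I\in\mathcal G$, the flagged key edges have total weight less than $0.01$, and the large ones have total weight less than $0.01/P^2$.

An unrevealed matching edge $e$ of $I$ at student $s$ *clashes* with $J$ if $J\in K(e)$ or $u_s^J=u_s^I$. Let $\chi$ count the edges of $I$ that clash with $J$, together with those of $J$ that clash with $I$. By (F1) and (F2), $\mathbb E\chi=O(P)$.

A matching edge of $I$ joining $s$ and $c$ is *concordant* with $J$ if it has one of three types:

- $(+)$: $u_s^J>u_s^I$ and $p_c^J\le v_c^I$.
- $(-)$: $u_s^J<u_s^I$ and $p_c^I\le v_c^J$.
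- $(0)$: $u_s^J=u_s^I$ and the edge is revealed.

In type $(-)$ we have $p_c^J>p_c^I$. So every concordant edge satisfies

$$p_c^J\le p_c^I\ \Longrightarrow\ u_s^J\ge u_s^I.\tag{4}$$

**Lemma 6.** *All but at most $2\chi$ matching edges of $I$ are concordant with $J$. Moreover, if $\chi=0$ and neither profile lies in $K(e)$ for a cutoff edge $e$ of the other, then $M^I=M^J$.*

*Proof.* Partition the students into $S_+,S_-,S_0$ by the sign of $u_s^J-u_s^I$. The sets of colleges
$$C_+=\{p^J\le v^I\},\qquad C_-=\{p^I\le v^J\},\qquad C_0=\{v^I=v^J\}$$
are disjoint. Apart from clashing edges, $M^I$ maps $S_+$ into $C_+$ and $S_0$ into $C_0$, and these edges are concordant. Likewise, apart from clashing edges, $M^J$ maps $S_-$ into $C_-$.

Thus $|C_-|$ is at least $|S_-|$ minus the number of clashing edges of $J$. An edge of $M^I$ that enters $C_-$ from outside $S_-$ must clash. So at least $|S_-|-\chi$ edges have type $(-)$, which proves the first claim.

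For the second, we show $p_c^J\le p_c^I$ by induction along the arcs of $M^I$, which are acyclic by Lemma 1. This is trivial if $c$ has no cutoff student. Otherwise, let $(x,y)$ be its cutoff edge, with student $s$. The induction hypothesis for her college and (4) give $u_s^J\ge u_s^I$. So $x$ is on in $J$, and hence so is $y$.

Now (4) gives $u^J\ge u^I$, and symmetry gives equality. Every matching edge of $I$ therefore has type $(0)$, so it is also a matching edge of $J$. □

We will also need the fact that a small family of paths in a hypercube rarely branches unpredictably. Consider $2n$ orderings of a set of $\ell\ge HT$ labels. For a proper prefix $X$ of an ordering, the *segment starting at $X$* is the set of the next $H$ labels, or of all remaining labels if there are fewer. We regard prefixes as sets.

Let $\mathrm{Out}(X)$ be the set of labels that appear in at least a $1/(2HT^2)$ fraction of the segments starting at $X$. Then $|\mathrm{Out}(X)|\le2H^2T^2$. A segment is *irregular* if it is not contained in $\mathrm{Out}(X)$.

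**Lemma 7.** *There are $O(n\ell L/T)$ irregular segments.*

*Proof.* The starting positions can be divided into $O(\ell/T)$ progressions of the form $i,i+H,i+2H,\dots$, each with at most $T$ terms. Fix one of them.

Start a random walk at the length-$i$ prefix $X_0$ of a uniformly random ordering. At each step, choose uniformly an ordering that has the current set as a prefix, and add its segment. By induction, the segment added at each step is uniform among the $2n$ segments at that position.

The walk has at most $2n$ possible final sets. Fix $X_0$ and one such set $X'\supseteq X_0$. Call a step from $X$ a *hit* if it adds a label of $X'\setminus X_0$ that is outside $\mathrm{Out}(X)$. Given the past, a step is a hit with probability at most $HT/(2HT^2)=1/(2T)$. So there are at least $q$ hits with probability at most $\binom Tq(2T)^{-q}\le2^{-q}$.

If the walk ends at $X'$, every irregular step is a hit. Hence there are at least $q$ irregular steps with probability at most $2n2^{-q}$, and their expected number is $O(L)$. The progression thus contains $O(nL)$ irregular segments. □

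We use the profiles $J_1,\dots,J_k,I$ as labels, sometimes together with $J$. Each participant orders the labels by her lowest point that is on in them. Ties are broken by a common uniformly random order. The set of labels in which a given point of hers is on is then a prefix of her ordering. The labels are exchangeable and independent of $R$.

Call an anchored gap *dense* if its participant has more than $4D$ anchored gaps within height $h$ below it, and more than $4D$ within height $h$ above it. Say that $I$ *splits* a gap if it separates two of its points. A participant is *bad* if one of the following holds:

- she is wild for $I$;
- $I$ splits an anchored gap of hers that is not dense;
- she is a college and $I$ splits a gap of hers with more than $h$ points.

In any $h$ consecutive heights, a participant has $O(D)$ anchored gaps that are not dense. Each college has $O(n/h)$ gaps with more than $h$ points. By (2), each gap is split with probability $O(L/k)$. Together with (3), this gives

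$$\mathbb E[\text{number of bad participants}]=O\!\left(\frac{nL}{D}+\frac{nDL}{h}+\frac{n^2L}{hk}\right)=O(nL/P^5).\tag{5}$$

**Lemma 8.** *The probability that $I\in\mathcal G$ and some edge of $I$ clashes with $J$ is $O(L/P^2)$.*

*Proof.* By (F1) and (F3), large edges contribute $O(1/P^2)$. Every other edge clashes with probability at most $2\varepsilon'$.

Call an unrevealed matching edge of $I$ *clean* if the four points $(s,u_s-1)$, $(s,u_s)$, $(c,v_c)$, $(c,p_c)$ lie in one cell. A sample with which the edge is concordant does not separate these points. By Lemma 6, the expected number of unclean edges is $O(kP)=O(n/P^5)$.

By (5) and our assumption, the expected number of edges that are unclean, are caught, or have a bad endpoint is $O(nL/P^5)$. Those that are not large contribute $O(\varepsilon'nL/P^5)=O(L/P^2)$.

Consider any remaining edge $e=(x,y)$. Since it is clean, $I$ splits the gaps of both $x$ and $y$. The edge is local and is not caught, so its cell is anchored. Both gaps are therefore dense, and both endpoints are tame for $I$. There are three ways in which $e$ can clash with $J$.

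*Case 1: $J$ condemns $e$.* Given $I$, $J_1,\dots,J_k$, and $R$, let $q$ be the probability of this. The edge is not caught with probability $(1-q)^{nP^2}$, and $q(1-q)^{nP^2}\le1/(nP^2)$. The total contribution is at most $1/P^2$.

*Case 2: $u_s^J=u_s^I$ and $s$ is wild for $J$.* Condition on $J$ and use (F1) and (3). The total contribution is $O(\varepsilon nL/D)$.

*Case 3: any other clash.* One of the following holds: $u_s^J=u_s^I$; or $x$ is on in $J$ but not declared on; or $y$ is off in $J$ but not declared off. In each event, the relevant endpoint $w$ is tame for $J$. Let $G$ be her gap that $I$ splits.

At most $2D$ of her anchored gaps below $G$ contain a point that is on in $J$, because at most $D$ have an anchor that is on and at most $D$ are upset. Similarly, at most $2D$ of those above $G$ contain a point that is off in $J$.

Since $G$ is dense, some anchored gap within height $h$ below $G$ is off in both $I$ and $J$ and is upset by neither. Also, some gap within height $h$ above $G$ is on in both. Let $X$ be the signature of the lower gap. With $\ell=k+2$ labels, $X$ is a prefix for $w$ and for the member of $R$ who owns the anchor. The segment of $w$ starting at $X$ contains both $I$ and $J$.

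So either $I$ and $J$ lie in a common irregular segment, or both lie in $\mathrm{Out}(X)$ for a prefix $X$ of a member of $R$. By Lemma 7, the expected number of pairs of labels with this property is
$$O\!\left(n\ell LH^2/T+n\ell H^4T^4/P^{200}\right).$$
By exchangeability, the probability that $\{I,J\}$ is such a pair is this quantity divided by $\binom\ell2$, which is $O(L/P^2)$. □

Matching edges therefore cannot explain the remaining uncertainty about the outcome. We finish by showing that cutoff edges cannot explain it either.

*Proof of Proposition 1.* No matching has posterior probability $1/2$ or more, so $M^I\ne M^J$ with probability at least $1/2$. By (F3), Lemmas 6 and 8, and symmetry, with probability at least $0.23$ we have $I\in\mathcal G$ and $J\in K(e)$ for a cutoff edge $e$ of $I$. Flagged edges account for at most $0.01$ of this. Each other unrevealed edge accounts for at most $\varepsilon$.

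*Finding a path.* Define the *lag* of college $c$ as $\mu\{J\in\mathcal G:p_c^J>p_c^I\}$, and put $\lambda=1/(10P)$. Consider the ranks of $c$ whose edges are unrevealed and which, as values of $p_c^I$, give lag less than $\lambda$. The least of these ranks has probability less than $\varepsilon$, by (F1). All greater ranks together have probability less than $\lambda$ within $\mathcal G$.

So the unrevealed, unflagged cutoff edges at colleges of lag less than $\lambda$ account for at most $\varepsilon n(\lambda+\varepsilon)=0.1+o(1)$. Hence, with probability at least $0.1$, the profile $I$ is in $\mathcal G$ and has a college of lag at least $\lambda$.

For such $I$, choose such a college and follow its arcs. In reverse order, this gives distinct colleges $c_0,\dots,c_j$. Here $c_0$ has no cutoff student, $c_j$ has lag at least $\lambda$, and the cutoff student of $c_i$ is matched to $c_{i-1}$. Write $y_i=(c_i,p_{c_i}^I)$, and let $e_i=(x_i,y_i)$ be the cutoff edge of $c_i$.

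Let $\mathcal G_I$ be the set of $J\in\mathcal G$ such that $\chi=0$ and $J\notin K(e)$ for every large key edge $e$ of $I$. Put
$$g(y)=\mu\{J\in\mathcal G_I:y\text{ is off in }J\}.$$
Then $g(y_0)=0$. Count $g(y_j)$ as 0 when there is no path. By Lemma 8 and (F3),

$$\mathbb E\,g(y_j)\ge0.1\lambda-O(L/P^2)=\Omega(1/P).\tag{6}$$

For $J\in\mathcal G_I$, (4) shows that $x_i$ is on whenever $y_{i-1}$ is on. Hence $g(y_i)-g(y_{i-1})\le\mu(\mathcal G_I\cap K(e_i))$. This is zero if $e_i$ is revealed or large, and at most $\varepsilon'$ otherwise. Therefore the intervals $[g(y_i)-\varepsilon',g(y_i)]$, taken over the unrevealed $e_i$, cover $(0,g(y_j)]$. We show that their union is too short.

*Exceptional edges.* Call an unrevealed $e_i$ *clean* if $x_i$, $y_i$, and $(c_i,p_{c_i}^I-1)$ lie in one cell. In a random profile $J$, the sequence $y_0,x_1,y_1,\dots,x_j,y_j$ starts on. By (4), it switches from on to off only at a matching edge that is not concordant, or when $J\in K(e_i)$. By Lemma 6 and (F2), the expected total number of switches is $O(P)$. Together with (F1), this shows that $O(kP)$ of the $e_i$ are unclean in expectation.

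Thus the edges $e_i$ that are unclean, are caught, or have $c_i$ bad number $O(nL/P^5)$ in expectation. Their intervals have expected total length $O(L/P^2)$.

*The other edges.* For every other unrevealed $e_i$, the profile $I$ splits the gap of $y_i$. As in Lemma 8, this gap is anchored and dense, and $c_i$ is tame for $I$. Choose an anchored gap of $c_i$ within height $h$ below it that $I$ does not upset, and let $X_i$ be its signature. With $\ell=k+1$ labels, $X_i$ is a prefix for a member of $R$. The segment of $c_i$ starting at $X_i$ contains $I$.

By Lemma 7 and exchangeability, $I$ lies in $O(nLH/T)$ irregular segments in expectation. The corresponding intervals have expected total length $O(\varepsilon'nLH/T)=o(1/P^2)$.

In all remaining cases, $I\in\mathrm{Out}(X_i)$. By exchangeability, the expected number of prefixes $X$ of members of $R$ with $I\in\mathrm{Out}(X)$ is $O(nH^2T^2/P^{200})$. Points $y_i$ with the same $X_i$ have signatures differing in at most $2h$ indices. By (2), their intervals lie in one interval of length $O(h/k)$. These cases therefore cover expected length
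$$O\!\left(\frac{nH^2T^2}{P^{200}}\cdot\frac hk\right)=o(1/P^2).$$

Altogether $\mathbb E\,g(y_j)=O(L/P^2)$, which contradicts (6). □

## 4 Noisy Setting

We now let each answer be wrong with probability $\rho$. The algorithm must succeed with probability at least $1-\delta$, where $\delta\in(0,1/3]$.

### 4.1 Upper Bound

Repeating every query until it is reliable would cost a factor of $\log n$ and undo the savings of Theorem 2. This is unnecessary, because most communication comes in long messages and the algorithm tolerates missed calls.

**Theorem 3.** *Under the noisy Boolean query model, there is a randomized algorithm that outputs $M^I$ with probability at least $1-\delta$ using $O(n^2\log\log n+n\log(1/\delta))$ queries in expectation.*

*Proof.* Querying the bits of a codeword turns a participant into a sender on a binary symmetric channel. By the channel coding theorem [18] with exponentially decreasing error, a $j$-bit message can be obtained with $O(j+\log(1/\eta))$ queries and error probability $\eta$.

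In the implementation of Algorithm 1, send lists as sequences of $O(L)$-bit items followed by an end marker. In each round of the parallel first-difference protocols, a participant's $n$ bits form one message. Every message other than a call then has length $\Omega(L)$. Encoding each with error probability $n^{-10}$ costs only a constant factor.

Repeat each call $O(\log L)$ times and take the majority, so that its error probability is some known $\gamma\le1/L$. A false "yes" is corrected by the encoded report that follows, at an expected cost of $O(1)$ per call. A false "no" is an unanswered call, which Algorithm 1 allows. The $O(n^2)$ calls thus cost $O(n^2\log L)$ in total.

Abort after 20 times the bound on the expected cost of a run without decoding errors. The result succeeds with probability at least $1/3$ under the prior. By Lemma 2, we may assume that it does so on every profile.

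The check in the proof of Theorem 2 consists of $2n$ messages of $O(n)$ bits. Encode each with error probability $\delta/(20n)$, at total cost $O(n^2+n\log(1/\delta))$. Repeat the algorithm and the check until the check passes. There are at most four attempts in expectation, and each check errs with probability at most $\delta/10$. □

### 4.2 Lower Bounds

The $\Omega(n^2)$ bound of [11] also holds with noise, so Theorem 3 is within a factor of $O(\log\log n)$ of optimal whenever $\delta\ge2^{-n}$.

The query types of [14] cannot achieve this. Li et al. prove that computing the round-robin allocation with error probability $\delta$ takes $\Omega(nm\log(1/\delta))$ noisy comparison or value queries in expectation. For $m=n$, that allocation is $M^I$ when every college ranks the students in picking order. With $\delta=1/n$, those queries therefore cost $\Omega(n^2\log n)$, while Boolean queries cost $O(n^2\log\log n)$.

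## 5 Conclusion and Future Directions

The outcome of deferred acceptance can be computed from far less information than the participants' full rankings, even when they answer separately and unreliably.

The main remaining question is whether $o(n^2\log n)$ comparisons suffice in one-to-one markets. Theorem 1 gives no improvement when $m=n$, and the proof of Theorem 2 relies on hashing. It is also open whether the factor $\log\log n$ can be removed, and whether our query bounds can be achieved in polynomial time.

## References

1. Bampis, E., Dogeas, K., Erlebach, T., Megow, N., Schlöter, J., Trehan, A.: Competitive query minimization for stable matching with one-sided uncertainty. arXiv:2407.10170 (2024)
2. Barak, B., Braverman, M., Chen, X., Rao, A.: How to compress interactive communication. SIAM J. Comput. 42(3) (2013)
3. Bei, X., Chen, N., Zhang, S.: On the complexity of trial and error. STOC (2013)
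4. Blum, M., Floyd, R.W., Pratt, V., Rivest, R.L., Tarjan, R.E.: Time bounds for selection. J. Comput. Syst. Sci. 7(4) (1973)
5. Blumer, A., Ehrenfeucht, A., Haussler, D., Warmuth, M.K.: Occam's razor. Inf. Process. Lett. 24(6) (1987)
6. Chou, J.-H., Lu, C.-J.: Communication requirements for stable marriages. CIAC (2010)
7. Clarkson, K.L.: Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42(2) (1995)
8. Emamjomeh-Zadeh, E., Gonczarowski, Y.A., Kempe, D.: The complexity of interactively learning a stable matching by trial and error. EC (2020)
9. Feige, U., Raghavan, P., Peleg, D., Upfal, E.: Computing with noisy information. SIAM J. Comput. 23(5) (1994)
10. Gale, D., Shapley, L.S.: College admissions and the stability of marriage. Amer. Math. Monthly 69(1) (1962)
11. Gonczarowski, Y.A., Nisan, N., Ostrovsky, R., Rosenbaum, W.: A stable marriage requires communication. Games Econ. Behav. 118, 626–647 (2019)
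12. Gusfield, D., Irving, R.W.: The Stable Marriage Problem: Structure and Algorithms. MIT Press (1989)
13. Haussler, D., Littlestone, N., Warmuth, M.K.: Predicting {0,1}-functions on randomly drawn points. Inf. Comput. 115(2) (1994)
14. Li, Z., Manurangsi, P., Scarlett, J., Suksompong, W.: Complexity of round-robin allocation with potentially noisy queries. arXiv:2404.19402 (2024)
15. Ng, C., Hirschberg, D.S.: Lower bounds for the stable marriage problem and its variants. SIAM J. Comput. 19(1) (1990)
16. Raghavendra, P., Tan, N.: Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA (2012)
17. Segal, I.: The communication requirements of social choice rules and supporting budget sets. J. Econ. Theory 136(1) (2007)
18. Shannon, C.E.: A mathematical theory of communication. Bell Syst. Tech. J. 27 (1948)
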